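\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rrep}{R_{\rm rep}}
\newcommand{\RB}{R_{\rm Bayes}}

\title{On two-sided Bayes risk bounds from replica couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a lower bound on the Bayes risk, for general priors and arbitrary loss functions, that involves neither an informativity nor a small ball probability. In the Gaussian location model the bound is the average separation between two copies of the parameter, drawn from the entropic optimal coupling of the prior with itself. A version holds for sampling from densities that are bounded from below. We prove matching upper bounds in three settings. For Haar priors on orbits of compact abelian groups, the bound is tight for every metric or quadratic loss up to a factor $2$ in the noise level, and this factor is optimal. Under squared error it is tight up to constants for every prior with a second moment. For priors generated by log-concave measures it is tight for every bounded metric loss, up to a logarithmic factor in the sample size and a small additive error. We give two applications: (1) a converse to the information-percolation bound, valid on every graph and for every binary linear code, and (2) a Kosterlitz--Thouless transition for angular synchronization in the plane.
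\end{abstract}

\section{Introduction}

Suppose that a parameter $\theta\in\Theta$ is drawn from a prior $w$ and that we observe $X\sim P_\theta$. An action $a$ incurs the loss $L(\theta,a)\ge0$. The smallest average loss that a decision rule can achieve is the \emph{Bayes risk}
\begin{equation}
\RB(w,L):=\inf_{\mathfrak d}\int_\Theta \E_\theta L(\theta,\mathfrak d(X))\,w(\dd\theta).
\end{equation}
It is also a lower bound on the minimax risk. It is hard to evaluate because the posterior is a ratio whose denominator, the marginal likelihood, is random.

\citet{CGZ} bounded $\RB$ from below for arbitrary $w$ and $L$. With $I$ denoting the mutual information between $\theta$ and $X$, one of their inequalities reads
\begin{equation}\label{eq:cgz}
\RB(w,L)\ge \frac12\sup\Big\{r>0:\ \sup_a w\{\theta: L(\theta,a)<r\}<\tfrac14e^{-2I}\Big\}.
\end{equation}
They observed that such bounds can be loose, and they posed the problem of finding tight bounds for general priors and losses.

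The difficulty is greatest when the loss concerns a small feature of $\theta$ and the data say a lot about the rest. As a concrete example, put independent random signs on the vertices of a large graph, observe a noisy product along every edge, and ask whether two distant signs agree. The small ball probability in \eqref{eq:cgz} is $1/2$ and $I$ is large, so the bound is void. We could integrate out the other signs first, but the resulting mutual information is as hard to compute as the risk. In this paper we develop a bound that keeps the loss and the model together and has no random denominator.

\subsection{Our Main Results}

Consider the Gaussian location model $X=\theta+\sigma Z$ with $Z\sim N(0,I_d)$, and write $R_\sigma$ for its Bayes risk. For a measure $m$ on $\Theta$, define a law on pairs by
\begin{equation}\label{eq:pi}
\pi(\dd\theta,\dd\theta')\ \propto\ \exp\Big(-\frac{\|\theta-\theta'\|^2}{2\sigma^2}\Big)\,m(\dd\theta)\,m(\dd\theta').
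\end{equation}
We call $\pi$ a \emph{replica coupling} of its marginal. Every prior $w$ with a second moment has one, namely its entropic optimal coupling with itself. Theorem~\ref{thm:lower} shows that for every loss,
\begin{equation}\label{eq:intro-lower}
R_\sigma(w,L)\ \ge\ \frac12\,\E_\pi\inf_a\big\{L(\theta,a)+L(\theta',a)\big\}.
\end{equation}
For a metric loss $\rho$, the right hand side is $\frac12\E_\pi\rho(\theta,\theta')$. Inequality \eqref{eq:intro-lower} implies \eqref{eq:cgz} for metric losses up to constants. It also contains the second moment method for testing, and extends it to composite null hypotheses.

Our main result is that \eqref{eq:intro-lower} can be reversed. Let $w$ be the uniform distribution on an orbit of a compact abelian group of orthogonal transformations. This covers all binary linear codes and all synchronization problems with signs or angles. One may then take $m=w$. Theorem~\ref{thm:abelian} shows that for \emph{every} square integrable function $f$, under the loss $(f(\theta)-a)^2$,
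\begin{equation}\label{eq:intro-sandwich}
R_{\sigma/2}\ \le\ \frac12\,\E_\pi\big(f(\theta)-f(\theta')\big)^2\ \le\ R_\sigma .
\end{equation}
Similarly $R_{\sigma/2}\le \E_\pi\rho\le 2R_\sigma$ for \emph{every} metric loss. Nothing here depends on the dimension or the group, and neither noise level in \eqref{eq:intro-sandwich} can be improved. Outside the group setting, we reverse \eqref{eq:intro-lower} for every prior under squared error (Theorem~\ref{thm:quadratic}) and for every bounded metric loss when $m$ is log-concave (Theorem~\ref{thm:logconcave}).

In the example with signs on a graph, the posterior is a spin glass, whereas $\pi$ is an ordinary Ising ferromagnet with no disorder. The two are therefore comparable on every graph. Suppose that each edge observation is flipped with probability $(1-\delta)/2$. Let $q$ be the mean squared posterior correlation of two given signs, and let $\Pi_p$ be the probability that their vertices are connected in bond percolation with parameter $p$. Then
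\begin{equation}\label{eq:intro-perc}
\Pi_{\delta^2/(1+\sqrt{1-\delta^2})^2}\ \le\ q\ \le\ \Pi_{\delta^2}.
\end{equation}
The upper bound is the information-percolation inequality of \citet{AB}. The lower bound is proved in Section~\ref{sec:sync}. Its parameter is at least $\delta^2/4$ and tends to $1$ as $\delta\to1$. Percolation thus governs this estimation problem on all graphs. For angles on $\mathbb Z^2$, the same comparison shows that the posterior correlation decays exponentially at high noise and polynomially at low noise.

We do not settle the problem of \citet{CGZ} in its full generality. Example~\ref{ex:fail} shows that \eqref{eq:intro-lower} is not tight for all priors and all losses at once.

\subsection{Related Works}

Inequality \eqref{eq:cgz} has been extended by \citet{XR}, \citet{GMS} and \citet{Esposito}, among others, all of whom bound the risk through a measure of information. The van Trees inequality \citep{GL} needs a smooth prior and a quadratic loss. Matching upper bounds for general classes of problems are known for linear functionals over convex models \citep{PWdual} and for squared error over convex sets \citep{Neykov}.

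The closest earlier idea is the second moment method \citep{IS}, which requires the normalizing constant in \eqref{eq:pi} to be bounded after a suitable scaling. Under that condition \citet{Banks} also rule out estimation. Our bound places no restriction on the size of this constant.

For synchronization, \citet{AB} and \citet{PWperc} proved impossibility results through percolation. Positive results on grids were obtained by \citet{AMMSS}, using multiscale and path arguments, and by \citet{GS}. \citet{HSS} showed that linear codes of sufficiently large minimum distance which recover the whole codeword from erasures also recover it from errors. We know of no earlier converse that holds on every graph, or for each linear function of a codeword separately.

Several ingredients are classical. The auxiliary variable $S$ below is the Hubbard--Stratonovich field \citep{Hubbard}. We compare experiments in the sense of \citet{Blackwell}; comparing exponential families through convolution is standard \citep{Torgersen}. The proof of Theorem~\ref{thm:quadratic} adapts the analysis of exponential weights \citep{LB,DT}. The Markov chain in Theorem~\ref{thm:logconcave} is the proximal sampler of \citet{LST}, driven here by the noise in the data.

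\subsection{Outline of the Paper}

Section~\ref{sec:pre} defines replica couplings. Section~\ref{sec:lower} proves the lower bounds and relates them to known ones. Section~\ref{sec:upper} proves the matching upper bounds, and Section~\ref{sec:sync} contains the applications. Section~\ref{sec:conc} states what remains open. Two routine proofs are in the appendix.

\section{Preliminaries and Notations}\label{sec:pre}

All spaces are standard Borel, all functions are measurable, and decision rules may be randomized. A \emph{separation function} for $L$ is a function $D\ge0$ on $\Theta\times\Theta$ with
\[
D(\theta,\theta')\le L(\theta,a)+L(\theta',a)\quad\text{for every action }a.
\]
A \emph{metric loss} has the form $L(\theta,a)=\rho(T\theta,a)$, where $T$ maps $\Theta$ into a pseudometric space with distance $\rho$. We abbreviate $\rho(T\theta,T\theta')$ to $\rho(\theta,\theta')$; this is a separation function. A \emph{quadratic loss} has the form $L(\theta,a)=\|f(\theta)-a\|^2$, where $f$ is square integrable under the prior and takes values in a separable Hilbert space.

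Let $m$ and $\mu$ be $\sigma$-finite measures on $\Theta$ and on a space $\mathcal S$, and let $\psi_\theta(s)\ge0$. Put $k(\theta,\theta'):=\int\psi_\theta\psi_{\theta'}\,\dd\mu$. We always assume that $C:=\iint k\,\dd m\,\dd m$ is positive and finite. Let $(\theta,\theta',S)$ have the law
\begin{equation}\label{eq:triple}
C^{-1}\psi_\theta(s)\,\psi_{\theta'}(s)\,m(\dd\theta)\,m(\dd\theta')\,\mu(\dd s).
\end{equation}
The pair $(\theta,\theta')$ then has the law $\pi:=C^{-1}k\cdot(m\otimes m)$. We denote its marginal by $w_m$ and call $\pi$ a \emph{replica coupling} of $w_m$. The \emph{replica experiment} consists of observing $S$ in order to estimate $\theta$, and $\Rrep(L)$ is its Bayes risk. We write $m_s$ for the probability measure proportional to $\psi_\theta(s)m(\dd\theta)$.

\begin{lemma}\label{lem:rep}
Given $S$, the variables $\theta$ and $\theta'$ are independent with common law $m_S$. Moreover:
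\begin{enumerate}[(i)]
\item $\Rrep(L)\ge\frac12\E_\pi D(\theta,\theta')$ for every loss and every separation function.
\item $\Rrep(L)\le\E_\pi\rho(\theta,\theta')$ for a metric loss.
\item $\Rrep(L)=\frac12\E_\pi\|f(\theta)-f(\theta')\|^2$ for a quadratic loss.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
For fixed $s$, the law \eqref{eq:triple} is a product. This proves the first claim. Any rule $\mathfrak d(S)$ has the same risk for $\theta$ as for $\theta'$, and the sum of these two risks is at least $\E_\pi D$. This gives (i). If $\hat\theta$ is drawn from $m_S$, then $(\theta,\hat\theta)\sim\pi$, and the rule $T\hat\theta$ gives (ii). Both sides of (iii) equal $\E\|f(\theta)-\E[f(\theta)\mid S]\|^2$.
\end{proof}

In the \emph{Gaussian model} we observe $X=v_\theta+\sigma Z$, where $v:\Theta\to\R^d$ is a given map and $Z\sim N(0,I_d)$. Its Bayes risk is denoted by $R_\sigma(w,L)$. Let $\varphi_\sigma$ be the density of $\sigma Z$. In this model we always take $\mu$ to be Lebesgue measure and $\psi_\theta(s):=\varphi_\sigma(s-2v_\theta)^{1/2}$. The parallelogram law gives
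\begin{equation}\label{eq:HS}
\psi_\theta(s)\psi_{\theta'}(s)=\exp\Big(-\frac{\|v_\theta-v_{\theta'}\|^2}{2\sigma^2}\Big)\,\varphi_\sigma(s-v_\theta-v_{\theta'}).
\end{equation}
Hence $k$ is the Gaussian kernel in \eqref{eq:pi}, and
\begin{equation}\label{eq:S}
S=v_\theta+v_{\theta'}+\sigma Z\quad\text{with $Z$ independent of }(\theta,\theta').
\end{equation}

Every prior $w$ with $\int\|v_\theta\|^2\dd w<\infty$ equals $w_m$ for some $m$. To see this, let ${\rm KL}$ denote the Kullback--Leibler divergence, and minimize
\begin{equation}\label{eq:EOT}
{\rm KL}(\gamma\,\|\,w\otimes w)+\frac1{2\sigma^2}\E_\gamma\|v_\theta-v_{\theta'}\|^2
\end{equation}
over all couplings $\gamma$ of $w$ with itself. For a nonnegative cost that is integrable under $w\otimes w$, such a problem has a unique minimizer. Its density with respect to $w\otimes w$ has the form $a(\theta)b(\theta')k(\theta,\theta')$ with $0<a,b<\infty$ \citep[Theorem 4.2]{Nutz}. By uniqueness the minimizer is symmetric, so $b$ is a multiple of $a$, and we may take $m=a\cdot w$. For a finitely supported prior, finding $m$ is a matrix scaling problem.

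\section{Bayes Risk Lower Bounds for Arbitrary Priors and Loss Functions}\label{sec:lower}

The main result of this section is the following.

\begin{theorem}\label{thm:lower}
In the Gaussian model, let $\pi$ be a replica coupling of $w$ at noise level $\sigma$. For every loss $L$ and every separation function $D$,
\begin{equation}
R_\sigma(w,L)\ \ge\ \Rrep(L)\ \ge\ \tfrac12\,\E_\pi D(\theta,\theta').
\end{equation}
For a quadratic loss, $R_\sigma(w,L)\ge\frac12\E_\pi\|f(\theta)-f(\theta')\|^2$.
\end{theorem}

The proof rests on the next lemma, which applies to any model. Its point is that once $S$ is known, the second replica can be disclosed for free.

\begin{lemma}\label{lem:free}
Suppose that from $(S,\theta')$ and independent randomness one can generate a variable $X$ whose conditional law given $\theta$ is $P_\theta$. Then $\RB(w_m,L)\ge\Rrep(L)$ for every loss.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
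By Lemma~\ref{lem:rep}, $\theta'$ is independent of $\theta$ given $S$. A statistician who sees only $S$ can therefore draw a substitute for $\theta'$ from $m_S$ and use it to generate $X$. This does not change the joint law of $(\theta,X)$. Every rule based on $X$ thus becomes a randomized rule based on $S$ with the same risk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \eqref{eq:S}, the variable $X:=S-v_{\theta'}$ equals $v_\theta+\sigma Z$. Apply Lemmas~\ref{lem:free} and~\ref{lem:rep}.
\end{proof}

The argument is not restricted to Gaussian noise. For independent sampling, the subtraction is replaced by thinning.

\begin{theorem}\label{thm:poisson}
Let $p_\theta$ and $p_0>0$ be probability densities with $p_\theta\ge c\,p_0$ for all $\theta$, where $c>0$. Suppose that we observe a Poisson number, with mean $n$, of independent draws from $p_\theta$. Let $\pi\propto k\cdot(m\otimes m)$, where
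\[
k(\theta,\theta')=\exp\Big(\frac nc\int\frac{(p_\theta-p_0)(p_{\theta'}-p_0)}{p_0}\Big).
\]
Then $\RB(w_m,L)\ge\frac12\E_\pi D(\theta,\theta')$ for every loss and every separation function.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\mu$ be the law of a Poisson process with intensity $(n/c)p_0$, and put $\psi_\theta(s):=\prod_{x\in s}p_\theta(x)/p_0(x)$. The formula for the likelihood ratio of Poisson processes shows two things. First, $\int\psi_\theta\psi_{\theta'}\dd\mu=k(\theta,\theta')$. Second, given $(\theta,\theta')$, the variable $S$ is a Poisson process with intensity $(n/c)p_\theta p_{\theta'}/p_0$. Keep each point $x$ of $S$ independently with probability $c\,p_0(x)/p_{\theta'}(x)\le1$. The result is a Poisson process with intensity $np_\theta$. Now apply Lemmas~\ref{lem:free} and~\ref{lem:rep}.
\end{proof}

\subsection{Specializations and Connections to Known Bounds}

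We return to the Gaussian model. The first corollary recovers \eqref{eq:cgz} up to constants. It is proved in Appendix~\ref{app:fano}.

\begin{corollary}[Generalized Fano's inequality]\label{cor:fano}
Let $\pi$ minimize \eqref{eq:EOT} and let $L$ be a metric loss. If $\sup_aw\{\theta:L(\theta,a)<r\}<\frac14e^{-6I}$, then $\frac12\E_\pi\rho\ge r/4$.
\end{corollary}

For minimax bounds the prior is ours to choose, so no scaling problem has to be solved. Writing $\langle m,m'\rangle:=\iint k\,\dd m\,\dd m'$, Theorem~\ref{thm:lower} gives
\begin{equation}\label{eq:minimax}
R_{\rm minimax}\ \ge\ \frac12\,\sup_m\ \frac{\iint D\,k\,\dd m\,\dd m}{\langle m,m\rangle}.
\end{equation}

\begin{example}[Testing two composite hypotheses]
Let $m_0$ and $m_1$ be measures on disjoint sets $\Theta_0$ and $\Theta_1$, and let
\[
\kappa:=\frac{\langle m_0,m_1\rangle}{\sqrt{\langle m_0,m_0\rangle\langle m_1,m_1\rangle}}.
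\]
Scale both measures to have norm one and put $m=m_0+m_1$. The two replicas lie in different sets with probability $\kappa/(1+\kappa)$. So every test has worst-case error probability at least $\kappa/(2+2\kappa)$.

Suppose that $v_\theta=\theta$ and $\Theta_0=\{0\}$, and take $m_1=e^{\|\theta\|^2/2\sigma^2}\nu$ for a prior $\nu$ on $\Theta_1$. Then $\kappa^{-2}=\iint e^{\langle\theta,\theta'\rangle/\sigma^2}\dd\nu\,\dd\nu$, which is the classical second moment. For a composite null hypothesis, $\kappa$ is equally explicit, whereas the chi-squared divergence has a mixture in its denominator.
\end{example}

\begin{example}[Convex body with an arbitrary norm]\label{ex:body}
Let $v_\theta=\theta$, let $\Theta=K$ be a convex body, and let the loss be any norm $\|\theta-a\|_*$. Taking $m$ to be Lebesgue measure on $K$ gives
\[
R_{\rm minimax}\ \ge\ \frac12\cdot\frac{\E\big[\|\sigma Z\|_*\,{\rm Vol}(K\cap(K+\sigma Z))\big]}{\E\,{\rm Vol}(K\cap(K+\sigma Z))}.
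\]
\end{example}

\section{Matching Upper Bounds}\label{sec:upper}

Theorem~\ref{thm:lower} simulates the data from $S$. For an upper bound we go the other way, and simulate $S$ from less noisy data. By \eqref{eq:S}, this requires adding a second replica to the observation, although the law of that replica depends on the unknown $\theta$.

\subsection{Priors with Abelian Symmetry}

Let $G$ be a compact metrizable abelian group and let $g\mapsto U_g$ be a continuous orthogonal representation of $G$ on $\R^d$. Take $\Theta=G$ and $v_g=U_gv$ for a fixed vector $v$, and let $w$ be the Haar probability measure. Define
\begin{equation}\label{eq:nu}
\nu_\sigma(\dd h)\ \propto\ \exp\big(\langle v,U_hv\rangle/\sigma^2\big)\,w(\dd h).
\end{equation}
We have $\|v_g-v_{gh}\|^2=2\|v\|^2-2\langle v,U_hv\rangle$. So the choice $m=w$ makes $\pi$ the law of $(g,gh)$, where $g\sim w$ and $h\sim\nu_\sigma$ are independent. In particular $w_m=w$.

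\begin{theorem}\label{thm:abelian}
In this setting, for every loss $L$,
\begin{equation}\label{eq:sandwich}
R_{\sigma/2}(w,L)\ \le\ \Rrep(L)\ \le\ R_\sigma(w,L).
\end{equation}
Consequently, for every metric loss and every quadratic loss respectively,
\[
R_{\sigma/2}\le\E\,\rho(g,gh)\le 2R_\sigma,
\qquad
R_{\sigma/2}\le\tfrac12\E\|f(g)-f(gh)\|^2\le R_\sigma .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
The second inequality in \eqref{eq:sandwich} is Theorem~\ref{thm:lower}. For the first, suppose that we observe $X=v_g+(\sigma/2)Z$. Draw $h\sim\nu_\sigma$ independently of $(g,Z)$, and put $M:=I_d+U_h$. The operator norm of $M$ is at most $2$, so the matrix $\sigma^2(I_d-MM^\top/4)$ is positive semidefinite. Given $h$, draw a centered Gaussian vector $W$ with this covariance, independently of $(g,Z)$. Define
\[
\widetilde S:=MX+W .
\]
Because $G$ is abelian, $U_hv_g=U_hU_gv=v_{gh}$. Hence, given $(g,h)$, the vector $\widetilde S$ is Gaussian with mean $v_g+v_{gh}$ and covariance
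\[
\frac{\sigma^2}{4}MM^\top+\sigma^2\Big(I_d-\frac14MM^\top\Big)=\sigma^2I_d .
\]
Since $(g,gh)\sim\pi$, equation \eqref{eq:S} shows that $(g,\widetilde S)$ has the same law as $(\theta,S)$. We built $\widetilde S$ from $X$ without knowing $g$. Every rule in the replica experiment therefore yields a rule based on $X$ with the same risk. The last two assertions follow from Lemma~\ref{lem:rep}.
\end{proof}

The estimator in this proof deliberately corrupts the data. The corruption multiplies the density of the observation by the same partition function that appears in the denominator of the posterior, and the two cancel.

\begin{remark}
Neither noise level in \eqref{eq:sandwich} can be improved. Let $G=\{\pm1\}$, $v_g=gv$ and $f(g)=g$, so that $\Rrep=1-\tanh(\|v\|^2/\sigma^2)$. As $\|v\|\to\infty$, we have $\log\Rrep\sim-2\|v\|^2/\sigma^2$ and $\log R_s\sim-\|v\|^2/(2s^2)$. So $R_s\le\Rrep$ fails for every $s>\sigma/2$. As $\|v\|\to0$, we have $1-\Rrep\sim\|v\|^2/\sigma^2$ and $1-R_s\sim\|v\|^2/s^2$. So $\Rrep\le R_s$ fails for every $s<\sigma$.
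\end{remark}

\subsection{Arbitrary Priors under Squared Error}

Under the classical loss, the prior needs no structure.

\begin{theorem}\label{thm:quadratic}
Let $L(\theta,a)=\|v_\theta-a\|^2$, and let $\pi$ be a replica coupling at noise level $\sigma$ of a prior $w$ with $\int\|v_\theta\|^2\dd w<\infty$. For every $s<\sigma/2$,
\[
\Big(1-\frac{4s^2}{\sigma^2}\Big)R_s(w,L)\ \le\ \E_\pi\|v_\theta-v_{\theta'}\|^2\ \le\ 2R_\sigma(w,L).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
The second inequality is Theorem~\ref{thm:lower}. For the first, observe $X=v_\theta+sZ$, draw $\hat\theta\sim m_{2X}$, and report $v_{\hat\theta}$.

Fix $\theta$. Let $\pi_\theta$ be the conditional law of $\theta'$ given $\theta$, and write $\Delta:=v_{\theta'}-v_\theta$. For $w$-almost every $\theta$, the number $b:=\int\|\Delta\|^2\dd\pi_\theta$ is finite. Expanding the square in $\psi_{\theta'}(2X)\propto\exp(-\|X-v_{\theta'}\|^2/\sigma^2)$ gives
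\[
\frac{\dd m_{2X}}{\dd\pi_\theta}=\frac{e^H}{A},\qquad
H:=-\frac{\|\Delta\|^2}{2\sigma^2}+\frac{2s\langle Z,\Delta\rangle}{\sigma^2},\qquad A:=\int e^H\dd\pi_\theta .
\]
By Jensen's inequality, $\E_Z\log A\ge\E_Z\int H\,\dd\pi_\theta=-b/(2\sigma^2)$.

Now put $c:=(1-4s^2/\sigma^2)/(2\sigma^2)$. Then $\E_Z e^{H+c\|\Delta\|^2}=1$ for every $\theta'$, and so
\[
\E_Z\Big[A\int e^{c\|\Delta\|^2}\dd m_{2X}\Big]=1 .
\]
Two more applications of Jensen's inequality give $\E_Z\log A+c\,\E_Z\int\|\Delta\|^2\dd m_{2X}\le0$. The risk of our rule at $\theta$ is therefore at most $b/(2\sigma^2c)$. Integrating over $\theta$ completes the proof.
\end{proof}

\subsection{Priors Generated by Log-concave Measures}

Let $\Theta=\R^d$ and $v_\theta=\theta$, and suppose that $m$ has a log-concave density. The prior $w_m$ has density proportional to $m\cdot(m*\varphi_\sigma)$. In Example~\ref{ex:body} it is the uniform distribution on $K$, tapered near the boundary.

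\begin{theorem}\label{thm:logconcave}
In this setting, for every loss with values in $[0,1]$ and every integer $J\ge1$,
\[
R_{\sigma/\sqrt{J+1}}(w_m,L)-3\sqrt d\,2^{-J}\ \le\ \Rrep(L)\ \le\ R_\sigma(w_m,L).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
Only the first inequality is new. By sufficiency of the sample mean, one observation at noise level $\sigma/\sqrt{J+1}$ is equivalent to independent observations $X_0,\dots,X_J$ at level $\sigma$. Set $x_0:=X_0$. For $j=1,\dots,J$, put $S_j:=X_j+x_{j-1}$ and draw $x_j\sim m_{S_j}$. We show that $(\theta,S_J)$ is close to $(\theta,S)$ in total variation.

The measure $m_s$ is proportional to $\exp\big((\langle s,x\rangle-\|x\|^2)/\sigma^2\big)m(\dd x)$. By the inequality of \citet{BL}, every $1$-Lipschitz function has variance at most $\sigma^2/2$ under $m_s$. For a $1$-Lipschitz function $F$ and a unit vector $u$, the Cauchy--Schwarz inequality then gives
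\begin{equation}\label{eq:half}
\Big|\partial_u\int F\,\dd m_s\Big|=\frac{|{\rm Cov}_{m_s}(F(x),\langle u,x\rangle)|}{\sigma^2}\le\frac12 .
\end{equation}

Fix $\theta$ and a function $F:\R^d\to[0,1]$. Define
\[
F_1(x):=\E F(\theta+x+\sigma Z),\qquad F_{j+1}(x):=\E\int F_j\,\dd m_{\theta+x+\sigma Z}.
\]
The total variation distance between $N(x,\sigma^2I_d)$ and $N(x',\sigma^2I_d)$ is at most $\|x-x'\|/(2\sigma)$. Together with \eqref{eq:half}, this shows that $F_j$ is Lipschitz with constant $2^{-j}/\sigma$.

By construction, $\E[F(S_J)\mid\theta]=\E[F_J(X_0)\mid\theta]$. On the other hand, by \eqref{eq:S} and Lemma~\ref{lem:rep}, the conditional law of $\theta'$ given $\theta$ is invariant under the step $x_{j-1}\mapsto x_j$. Hence $\E[F(S)\mid\theta]=\E[F_J(\theta')\mid\theta]$. It follows that the total variation distance between $(\theta,S_J)$ and $(\theta,S)$ is at most
\[
\frac{2^{-J}}{\sigma}\big(\E\|X_0-\theta\|+\E_\pi\|\theta-\theta'\|\big)\le(1+\sqrt2)\sqrt d\,2^{-J}.
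\]
Here we used $\frac12\E_\pi\|\theta-\theta'\|^2\le\sigma^2d$, which follows from Theorem~\ref{thm:lower} because the rule $X$ has squared error risk $\sigma^2d$. Applying any rule for the replica experiment to $S_J$ completes the proof.
\end{proof}

Some restriction on either the prior or the loss is necessary, as the next example shows.

\begin{example}\label{ex:fail}
Let $d=1$, $\sigma=1$, $v_\theta=\theta$ and $0<\eta<1<B$. Take $m=\delta_B+\delta_{-B}+e^{-B^2}(\delta_\eta+\delta_{-\eta})$, and estimate the sign of $\theta$ under zero-one loss. Direct summation gives
\[
\pi\{\theta\theta'<0\}\le\frac{4e^{-2B^2}+4e^{-B^2-(B+\eta)^2/2}}{C},\qquad
w_m\{\eta\}\ge\frac{e^{-B^2-(B-\eta)^2/2}}{C}.
\]
The two atoms $\pm\eta$ alone force $R_\eta(w_m,L)\ge2w_m\{\eta\}\,\P(Z>1)$. Hence $\E_\pi\rho/R_\eta\to0$ as $B\to\infty$, however small $\eta$ is.
\end{example}

\section{Bayes Risk for Synchronization and Linear Codes}\label{sec:sync}

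In this section we apply the upper bounds to two problems whose Bayes risk is a correlation in a disordered spin system. For a function $f$ with $|f|=1$, define the \emph{overlap}
\[
q(f):=\E\big|\E[f\mid X]\big|^2 .
\]
It equals one minus the Bayes risk under the quadratic loss for $f$.

\subsection{Binary Linear Measurements}

Let $g$ be uniform on a group $G=\{\pm1\}^N$, and let $\chi_1,\dots,\chi_n$ be characters, that is, products of coordinates. Given $g$, we observe independent variables $X_e$ with densities $W_e(\cdot\mid\chi_e(g))$. The channels $W_e$ are arbitrary, and their Bhattacharyya coefficients are
\[
z_e:=\int\sqrt{W_e(y\mid1)\,W_e(y\mid-1)}\,\dd y .
\]

For $A\subseteq\{1,\dots,n\}$, let $K(A):=\{h\in G:\chi_e(h)=1\text{ for all }e\in A\}$. For $p\in[0,1]^n$, let $A_p$ contain each $e$ independently with probability $p_e$. For a character $\chi$, put
\[
\Pi_p(\chi):=\P\{\chi=1\text{ on }K(A_p)\}.
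\]
This is the probability that $\chi(g)$ is determined when the measurements in $A_p$ are seen without noise and the others are erased. On a graph, where $\chi_{uv}(g)=g_ug_v$ for each edge $uv$ and $\chi(g)=g_xg_y$, it is the probability that $x$ and $y$ are connected in bond percolation.

\begin{theorem}\label{thm:binary}
Let $p_e:=(1-z_e)/(1+z_e)$.
\begin{enumerate}[(i)]
\item For every character $\chi$, we have $q(\chi)\ge\Pi_p(\chi)$.
\item There is an estimator $\hat g$ such that $\P\{\hat g\notin gH\}\le\P\{K(A_p)\not\subseteq H\}$ for every subgroup $H$.
\item If $X_e=\sqrt{\lambda_e}\,\chi_e(g)+Z_e$ with independent standard Gaussian $Z_e$, then
\[
\Pi_{\tanh(\lambda/4)}(\chi)\ \le\ q(\chi)\ \le\ \Pi_{1-e^{-2\lambda}}(\chi).
\]
\end{enumerate}
\end{theorem}

We need the following form of the random cluster representation \citep{ES}. A proof is given in Appendix~\ref{app:FK}.

\begin{lemma}\label{lem:FK}
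Let $h\in G$ have probabilities proportional to $\prod_{e:\chi_e(h)=-1}z_e$, and let $p=(1-z)/(1+z)$. For every character $\chi$ and every subgroup $H$,
\[
\Pi_p(\chi)\le\E\chi(h)\le\Pi_{1-z}(\chi),\qquad \P\{h\notin H\}\le\P\{K(A_p)\not\subseteq H\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
In \eqref{eq:triple}, let $m$ be uniform and take $\psi_g(s):=\prod_eW_e(s_e\mid\chi_e(g))^{1/2}$. Then $\pi$ is the law of $(g,gh)$, where $h$ is independent of $g$ and distributed as in Lemma~\ref{lem:FK}. Given $(g,h)$, the coordinates of $S$ are independent. If $\chi_e(h)=1$, then $S_e$ has density $W_e(\cdot\mid\chi_e(g))$. If $\chi_e(h)=-1$, then $S_e$ has density $z_e^{-1}\sqrt{W_e(\cdot\mid1)W_e(\cdot\mid-1)}$, which does not depend on $g$.

We can therefore simulate $S$ from $X$. Draw $h$, keep $X_e$ when $\chi_e(h)=1$, and otherwise replace $X_e$ by a draw from the second density. By Lemma~\ref{lem:rep}(iii),
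\[
1-q(\chi)\le\tfrac12\E\big(\chi(g)-\chi(gh)\big)^2=1-\E\chi(h).
\]
Moreover, a draw $\hat g\sim m_S$ satisfies $(g,\hat g)\sim\pi$. Parts (i) and (ii) now follow from Lemma~\ref{lem:FK}.

In part (iii) we have $z_e=e^{-\lambda_e/2}$, so the lower bound is part (i). For the upper bound, apply Theorem~\ref{thm:lower} with $\sigma=1$ and $m$ uniform. Its replica coupling is the law of $(g,gh)$, with $h$ as in Lemma~\ref{lem:FK} for the weights $e^{-2\lambda_e}$. Hence $q(\chi)\le\E\chi(h)\le\Pi_{1-e^{-2\lambda}}(\chi)$.
\end{proof}

For the binary symmetric channel with flip probability $(1-\delta)/2$, we have $z=\sqrt{1-\delta^2}$. Part (i) is then the lower bound in \eqref{eq:intro-perc}. Thus, on any family of graphs, distant signs stay correlated for some $\delta<1$ if and only if their vertices stay connected for some $p<1$.

Part (ii) applies to any pair of nested linear codes, with no condition on distance or sparsity. Whatever coset can be recovered after erasures of rate $2z/(1+z)$ can be recovered, at least as reliably, through any binary input channel with Bhattacharyya coefficient $z$.

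\subsection{Angular Synchronization}

Let the vertices of a finite graph carry independent uniform phases $g_x\in\mathbb C$ with $|g_x|=1$. On each edge $xy$, given an arbitrary orientation, we observe
\[
X_{xy}=\sqrt\lambda\,g_x\bar g_y+Z_{xy}.
\]
The real and imaginary parts of the $Z_{xy}$ are independent standard Gaussians. Write $q_\lambda(x,y)$ for the overlap of $g_x\bar g_y$. Write $\tau_\beta(x,y):=\E\,{\rm Re}(h_x\bar h_y)$ for the two-point function of the XY model, in which $h$ has density proportional to $\exp(\beta\sum_{uv}{\rm Re}(h_u\bar h_v))$.

\begin{corollary}\label{cor:xy}
On every finite graph, $\tau_{\lambda/4}(x,y)\le q_\lambda(x,y)\le\tau_\lambda(x,y)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:xy}]
The torus of phases acts on the edge coordinates by rotations, and \eqref{eq:nu} is the XY model with $\beta=\lambda/\sigma^2$. For $f(g)=g_x\bar g_y$ we have $\frac12\E|f(g)-f(gh)|^2=1-\tau_\beta(x,y)$. Apply Theorem~\ref{thm:abelian} with $\sigma=2$ and with $\sigma=1$.
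\end{proof}

On $\mathbb Z^2$, define $q_\lambda$ and $\tau_\beta$ as limits along increasing boxes, so that Corollary~\ref{cor:xy} continues to hold. We use the following facts about the XY model. There is a $\beta_c\in(0,\infty)$ such that $\tau_\beta(x,y)$ decays exponentially in $|x-y|$ for $\beta<\beta_c$, and $\tau_\beta(x,y)\ge c/|x-y|$ for $\beta\ge\beta_c$ and $x\neq y$ \citep{FS,vEL}. For every $\beta$, it is at most a constant times a negative power of $|x-y|$ \citep{MS}. These facts give the following.

\begin{corollary}
On $\mathbb Z^2$, the overlap $q_\lambda(x,y)$ decays exponentially if $\lambda<\beta_c$. If $\lambda\ge4\beta_c$, there are positive constants $a,c,c'$ such that
\[
c\,|x-y|^{-1}\le q_\lambda(x,y)\le c'|x-y|^{-a}\quad\text{for all }x\ne y .
\]
\end{corollary}

\citet{AMMSS} showed that weak recovery of angles is impossible in the plane. The corollary shows that the estimation problem nevertheless has a phase transition.

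\section{Conclusions}\label{sec:conc}

We bounded the Bayes risk by an explicit average over two interacting copies of the parameter. We showed that the bound is tight for all metric and quadratic losses under abelian symmetry, for all priors with a second moment under squared error, and, up to a logarithm, for bounded metric losses when $m$ is log-concave.

Example~\ref{ex:fail} rules out a converse for all priors and losses. In that example the bound is repaired by splitting the prior into pieces and treating each piece separately, as \citet{CGZ} do for priors with spikes. We do not know whether the best such splitting always gives the Bayes risk up to constant factors in the risk and the noise level. We also do not know whether \eqref{eq:minimax} is tight in this sense for every parameter set and every metric loss. Synchronization over non-abelian groups is a natural first case.

\appendix

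\section{Proof of Corollary~\ref{cor:fano}}\label{app:fano}

Let $\tilde\theta$ be a draw from the posterior given $X$, and let $\gamma$ be the law of $(\theta,\tilde\theta)$. By data processing, ${\rm KL}(\gamma\|w\otimes w)\le I$.

Let ${\rm mmse}(t)$ be the Bayes risk for estimating $v_\theta$ under squared error at noise level $t^{-1/2}$. This function is nonincreasing, and $I=\frac12\int_0^{1/\sigma^2}{\rm mmse}(t)\,\dd t$ \citep{GSV}. Therefore
\[
\frac{\E_\gamma\|v_\theta-v_{\tilde\theta}\|^2}{2\sigma^2}=\frac{{\rm mmse}(1/\sigma^2)}{\sigma^2}\le2I .
\]
Since $\pi$ minimizes \eqref{eq:EOT}, we obtain ${\rm KL}(\pi\|w\otimes w)\le3I$.

The event $E:=\{\rho(\theta,\theta')<r\}$ has probability $b<\frac14e^{-6I}$ under $w\otimes w$. If $\pi(E)\ge1/2$, then data processing gives
\[
{\rm KL}(\pi\|w\otimes w)\ge\frac12\log\frac1{4b(1-b)}>3I,
\]
a contradiction. Hence $\pi(E)<1/2$ and $\E_\pi\rho\ge r/2$. \qed

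\section{Proof of Lemma~\ref{lem:FK}}\label{app:FK}

Give each pair $(h,A)$ with $h\in K(A)$ the weight $\prod_{e\in A}(1-z_e)\prod_{e\notin A}z_e$. Summing over $A$ recovers the stated law of $h$. Given $A$, the element $h$ is uniform on $K(A)$. Therefore
\[
\E\chi(h)=\P\{\chi=1\text{ on }K(A)\},\qquad \P\{h\notin H\}\le\P\{K(A)\not\subseteq H\}.
\]
The first of these events is increasing in $A$ and the second is decreasing.

The marginal weight of $A$ carries the extra factor $|K(A)|$. Adding one index to $A$ divides $|K(A)|$ by a number $r\in\{1,2\}$. So the conditional probability that $e\in A$, given the status of all other indices, is
\[
\frac{1-z_e}{1-z_e+rz_e}\in[\,p_e,\,1-z_e\,].
\]
By averaging, the same bounds hold given the status of $1,\dots,e-1$ only. Revealing the indices one at a time, with common uniform variables, produces a coupling with $A_p\subseteq A\subseteq A_{1-z}$. The lemma follows. \qed

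\end{document}
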